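\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\GKC}{\textsc{Geodesic $k$-Center}}
\newcommand{\MCC}{\textsc{Multicolored Clique}}

\title{Covering polygons with geodesic disks:\\ hardness of $k$-center without holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geodesic $k$-center problem asks for $k$ points in a polygon such that the longest walk from a point of the polygon to its nearest center is as short as possible. In simple polygons, efficient algorithms are known for $k=1$ and $k=2$. For general $k$, NP-hardness was known only for polygons with holes [Vigan, 2013].

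We show that the problem is strongly NP-hard in simple polygons, and even in monotone polygons. It is also W[1]-hard with parameter $k$, and it has no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$. It follows that covering or partitioning a simple polygon with the fewest pieces of unit geodesic radius is strongly NP-hard.

The proof builds on an idea developed for axis-aligned squares [Abrahamsen and Stade, FOCS 2024; Abrahamsen et al., SoCG 2025]: rows of objects carry values across one another, so that every gadget can be placed on the outer boundary. We realize this idea for disks by sliding the rows of the thinnest covering of the plane by tiny amounts.
\end{abstract}

\section{Introduction}

The \emph{geodesic distance} between two points of a polygon $P$ is the length of a shortest path between them inside $P$. A \emph{geodesic disk} consists of the points of $P$ within a given geodesic distance of a center in $P$. Let $\rad_k(P)$ be the smallest radius for which $k$ geodesic disks cover $P$. In \GKC\ we are given a polygon $P$ with rational vertices, an integer $k$ and a rational number $r$, and we ask whether $\rad_k(P)\le r$. This is the basic question of placing $k$ facilities in a region bounded by walls.

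Pollack, Sharir and Rote~\cite{PSR} computed the $1$-center of a simple $n$-gon in $O(n\log n)$ time, and Ahn et al.~\cite{Ahn} reached linear time. Oh, De~Carufel and Ahn~\cite{Oh} solved the case $k=2$ in $O(n^2\log^2 n)$ time. For general $k$, Vigan~\cite{Vigan} gave a $2$-approximation of the radius and proved NP-hardness for polygons with holes. Decomposing a polygon into few pieces of bounded size has received renewed attention~\cite{Aamand,AR}, most recently for geodesic unit balls in simple polygons~\cite{BK}. To our knowledge, the complexity of \GKC\ in simple polygons has remained open. Table~\ref{tab:results} summarizes the situation.

\begin{table}[htb]
\centering
\caption{Results on covering a polygon with $k$ pieces of bounded size.}\label{tab:results}
\begin{tabular}{@{}lllll@{}}
\toprule
Contribution & Pieces & $k$ & Polygon & Complexity\\
\midrule
\cite{AS} & connected, in a unit square & input & simple & NP-hard\\
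\midrule
\cite{Ahn} & geodesic disks & $1$ & simple & $O(n)$\\
\cite{Oh} & geodesic disks & $2$ & simple & $O(n^2\log^2 n)$\\
\cite{Vigan} & geodesic disks & input & with holes & NP-hard\\
this work & geodesic disks & input & monotone & strongly NP-hard\\
this work & geodesic disks & parameter & monotone & W[1]-hard\\
\bottomrule
\end{tabular}
\end{table}

If only a given finite set of points has to be covered, the problem is NP-hard already in the empty plane~\cite{MS}, because the points can trace the wires of a circuit. When the whole polygon has to be covered, the faces between the wires are in the way. They can be cut out of the polygon, but then they become holes.

For axis-aligned squares there is a way around this. Abrahamsen and Stade~\cite{AS} filled a large region with squares and let rows and columns of squares transport values. A row and a column can cross without affecting each other, so the logic can be confined to the outer boundary. Abrahamsen, Buchin, Buchin, Kleist, L\"offler, Schlipf, Schulz and Stade~\cite{Source} developed this into a PSPACE-hardness proof for reconfiguring squares in a simple polygon. Their argument has two ingredients: a counting argument ties every square to a \emph{reference center}, and the small remaining motions of rows and columns are independent. They also point out that independent motion in several directions is difficult to obtain in a region filled with disks.

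\subparagraph{Our contribution.}
We show that both ingredients are available when disks have to \emph{cover} a region. A polygon is \emph{monotone} if its intersection with every vertical line is connected. Such a polygon has no holes.

\begin{theorem}\label{thm:main}
\GKC\ is strongly NP-hard, and W[1]-hard with parameter $k$, even for monotone polygons. Assuming the Exponential Time Hypothesis, it cannot be solved in time $f(k)\,N^{o(k^{1/3})}$ for any computable function $f$, where $N$ is the input size.
\end{theorem}

The reduction has an inverse polynomial gap, which gives the following.

\begin{corollary}\label{cor:approx}
For monotone polygons, $\rad_k(P)$ cannot be approximated within a factor $1+\eta$ in time $(N/\eta)^{O(1)}$ unless $\mathrm P=\mathrm{NP}$, nor in time $f(k)(N/\eta)^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{corollary}

Say that a piece has \emph{unit geodesic radius} if it contains a point from which all its points can be reached by paths of length at most $1$ inside the piece. The pieces need not be polygons.

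\begin{corollary}\label{cor:pieces}
It is strongly NP-hard to cover, or to partition, a monotone polygon with the minimum number of pieces of unit geodesic radius.
\end{corollary}

The thinnest covering of the plane by unit disks has its centers on a triangular lattice~\cite{Kershner}. We use a stable form of the classical area argument for this fact (see~\cite{FT}) to tie every center to a lattice point. To first order, a lattice triangle remains covered as long as its area does not grow. Sliding a lattice row along itself changes no area. Hence the rows in all three lattice directions can slide independently, up to errors of second order, and each row can transport a number.

\subparagraph{Organization of the paper.}
Section~\ref{sec:wires} introduces wire systems, a combinatorial description of these sliding rows, and shows that they can express \MCC. Section~\ref{sec:disks} turns a wire system into a polygon and proves the results above. Section~\ref{sec:discussion} contains concluding remarks.

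\section{Wire systems}\label{sec:wires}

An instance of \MCC\ is a graph $H$ on $n$ vertices, partitioned into classes $U_1,\dots,U_g$. The question is whether $H$ has a clique with one vertex in each class. The problem is NP-hard and W[1]-hard with parameter $g$, and under the Exponential Time Hypothesis it has no algorithm with running time $f(g)\,n^{o(g)}$; see~\cite{Cygan}. We may assume that $g\ge2$, that any two classes are joined by at least one edge, and that the vertices are numbered $1,\dots,n$ class by class.

\subsection{Wires, rounds and gadgets}

A \emph{wire system} has $2g$ wires and rounds $0,\dots,R-1$. Put $b=4g+2$. There are integers $\beta_0,\dots,\beta_R$, the \emph{bases}, with $\beta_0=0$ and $\beta_{\tau+1}-\beta_\tau\in\{b,b+1\}$. We write $W=\beta_R$.

In round $\tau$, wire $s\in\{1,\dots,2g\}$ is at \emph{position} $\beta_\tau+2s$ or $\beta_\tau+2s+1$. It starts at position $2s$, and after the last round it is at the \emph{final position} $W+2s$. In each round, every wire enters one gadget. The gadget determines the next position of the wire and imposes a rule on the values $w(i)$ carried at the positions $i$.
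\begin{itemize}
\item A \emph{mirror} occupies one integer $i$. It sends the wire at $i$ to $i+b$, and its rule is $w(i+b)=w(i)$.
\item A \emph{shift} occupies $i,i+1$ and comes with a nonempty finite set $D\subset\mathbb Z$. It sends the wire at $i$ to $i+b+1$, and its rule is $w(i+b+1)=w(i)\in D$.
\item A \emph{mixer} occupies $i,i+1,i+2$. It sends the wires at $i,i+1$ to $i+b+1,i+b+2$, and its rule is
\[
w(i+b+1)=\frac{w(i)-w(i+1)}2,\qquad w(i+b+2)=\frac{w(i)+3w(i+1)}2 .
\]
\end{itemize}
The gadgets of round $\tau$ must be disjoint and lie in $[\beta_\tau+2,\beta_\tau+4g+1]$. Thus all gadgets of the system are disjoint and lie strictly between $0$ and $W$. Round $0$ must consist of shifts.

A \emph{solution} assigns real values to all wire positions, including the final ones, so that all rules hold. It is \emph{closed} if $w(W+2s)=w(2s)$ for all $s$.

\begin{proposition}\label{prop:wires}
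Given $H$, one can compute in polynomial time an integer $B=O(n^3)$ and a wire system with $R=O(g)$ rounds, whose sets are contained in $D^*=\{-B,\dots,B\}$, such that:
\begin{enumerate}
\item[(i)] if $H$ has a multicolored clique, then there is a closed solution with all values in $D^*$;
\item[(ii)] if there is a solution, then $H$ has a multicolored clique.
\end{enumerate}
\end{proposition}

\subsection{Tests, twists and swaps}

We build three operations. Each begins and ends with every wire $s$ at offset $2s$ from the current base. A shift has the set $D^*$ unless we specify another one.

A \emph{test} is a round in which every wire enters a shift and the base grows by $b+1$. It restricts the values of chosen wires to chosen sets.

A \emph{twist} acts at once on any collection of disjoint pairs of wires $(s,s+1)$. It takes four rounds:
\begin{center}
\begin{tabular}{@{}ccccc@{}}
\toprule
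Round & Left wire of a pair & Right wire of a pair & Other wires & Base grows by\\
\midrule
1 & shift & mirror & mirror & $b$\\
2 and 3 & \multicolumn{2}{c}{one common mixer} & shift & $b+1$\\
4 & mirror & shift & shift & $b+1$\\
\bottomrule
\end{tabular}
\end{center}
In rounds 2--4 the left wire $s$ of a pair is at offset $2s+1$, next to its partner. The gadgets of a wire $s$ or a pair $(s,s+1)$ use only the offsets $\{2s,2s+1\}$ or $\{2s,\dots,2s+3\}$, respectively, so they are disjoint. A mixer subtracts half the sum of its two values from the left value and adds it to the right one. Hence the twist acts on each pair by
\[
(x,y)\longmapsto(-y,\;x+2y).
\]
The value of a wire between the two mixers is the average of its values before and after the twist.

Up to signs, this map is the rule for Fox colorings of a knot diagram~\cite{Fox}. Under that rule, two doubled strands cross without changing their colors. Accordingly, a \emph{swap} acts on four consecutive wires by twisting the middle pair, then the two outer pairs, and then the middle pair again:
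\begin{equation}\label{eq:swap}
(x,-x,y,-y)\mapsto(x,-y,2y-x,-y)\mapsto(y,x-2y,y,-x)\mapsto(y,-y,x,-x).
\end{equation}
Swaps on disjoint groups of wires can be performed in parallel.

\subsection{Encoding the graph}

\begin{proof}[Proof of Proposition~\ref{prop:wires}]
In the manner of Erd\H os and Tur\'an~\cite{ET}, give vertex $v$ the code $c(v)=2(v+4nv^2)$. Put $B=2c(n)$. The codes have two properties.

First, $c(u)+c(z)=2c(v)$ implies $u=v=z$. Indeed, it gives $u+z=2v$ and $u^2+z^2=2v^2$.

Second, for $u<v$ the number $2c(v)-c(u)$ determines $u$ and $v$. It determines $2v-u$ and $2v^2-u^2$, and hence also $2(v-u)^2=(2v-u)^2-(2v^2-u^2)$.

Call the wires $2i-1$ and $2i$ the $i$th \emph{cable}. We begin by testing, for every $i$, that they have values in $c(U_i)$ and $-c(U_i)$, respectively. We then twist every cable and repeat the test. The twist maps $(c(u),-c(v))$ to $(c(v),c(u)-2c(v))$. By the first property, both tests are passed exactly when each cable $i$ carries $(c(v_i),-c(v_i))$ for some $v_i\in U_i$.

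Next we reverse the order of the contents of the cables. Odd--even transposition sort does this in $g$ stages of disjoint adjacent swaps, exchanging each pair exactly once~\cite[Section~5.3.4]{Knuth}. When the contents for classes $i<j$ are exchanged, the one for class $i$ is on the left. After the first twist in~\eqref{eq:swap}, we test that the third wire has a value in
\[
\{2c(v)-c(u): u\in U_i,\ v\in U_j,\ uv\text{ is an edge of }H\}.
\]
By the second property, this test is passed exactly when $v_iv_j$ is an edge. This proves (ii).

Finally, we perform the $g$ stages in reverse order and without these tests, which restores the initial values. If $v_1,\dots,v_g$ form a clique, then all values between operations are even integers of absolute value at most $B$. The values between two mixers are averages of such integers. This proves (i).
\end{proof}

\section{Geodesic disks in monotone polygons}\label{sec:disks}

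Fix the wire system of Proposition~\ref{prop:wires}. Our construction uses the scales
\[
t=n^{-\gamma},\qquad \delta=t^4,\qquad \eps=t^6,\qquad \zeta=t^7,\qquad \omega=t^8,
\]
where $\gamma$ is a large integer constant. Centers on the boundary will be confined at scale $\delta$, and a wire value $x$ will be a displacement of order $\eps x$. The slack in the radius is $\zeta$, and the thin spikes of the polygon have width of order $\omega$.

We write $O^*(x)$ for a quantity of absolute value at most $n^Cx$, where the constant $C$ does not depend on $\gamma$. Only finitely many such constants occur. We take $\gamma$ so large that every term $O^*(t)$ below is smaller than any fixed constant we compare it with. Distances are Euclidean unless they are called geodesic.

\subsection{Reference points}

Let
\[
e_1=(\sqrt3,0),\qquad e_2=(\sqrt3/2,\,3/2),\qquad e_3=e_2-e_1=(-\sqrt3/2,\,3/2).
\]
These vectors generate a lattice $\Lambda$. Its triangles are equilateral, with circumradius $1$ and area $A=3\sqrt3/4$. We write $[i,j]$ for $ie_1+je_2$ and consider the parallelogram
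\[
K=\{[i,j]: 0\le i\le W,\ 0\le j\le b\}.
\]
The lattice points in $K$ are called \emph{sites}. The number of disks will be the number of sites,
\[
k=(W+1)(b+1)=O(g^3).
\]
The sites take over the role of the reference centers in~\cite{AS,Source}. We start with a rigidity statement.

\begin{lemma}\label{lem:rigid}
Let $\eta\in\{\delta,\zeta\}$. Suppose that a polygon is triangulated into $T=O^*(1)$ triangles of circumradius at most $1+5\eta$ and has area $TA+O^*(\eta)$. Suppose also that the endpoints of some edge are within $O^*(\sqrt\eta)$ of the endpoints of a lattice edge. Then every triangle has area $A+O^*(\eta)$, and its vertices are within $O^*(\sqrt\eta)$ of those of a lattice triangle.
\end{lemma}

\begin{proof}
A triangle with circumradius $\varrho$ and angles $\theta_1,\theta_2,\theta_3$ has area $2\varrho^2\sin\theta_1\sin\theta_2\sin\theta_3$. The product of the sines has a unique maximum, at the equilateral triangle, and this maximum is nondegenerate. So each of our triangles has area at most $A(1+5\eta)^2$. Comparing with the total area shows that each has area $A+O^*(\eta)$. Consequently its angles are $\pi/3+O^*(\sqrt\eta)$ and its sides have length $\sqrt3+O^*(\sqrt\eta)$.

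Every edge can be reached from the given edge by passing through at most $T$ triangles. Each step adds $O^*(\sqrt\eta)$ to the deviation from the lattice directions. Thus every edge vector is within $O^*(\sqrt\eta)$ of one of $\pm e_1,\pm e_2,\pm e_3$. Summing along paths of at most $3T$ edges shows that every vertex is within $O^*(\sqrt\eta)$ of a lattice point. The three lattice points obtained from a triangle have pairwise distance $\sqrt3$.
\end{proof}

Given a vector $u_v$ for each site $v$, we obtain a \emph{displaced triangle} from each lattice triangle of $K$ by moving its vertices $v$ to $v+u_v$.

\begin{lemma}\label{lem:reference}
Let $Z$ be a set of at most $k$ points, all within distance $1/6$ of $K$. Suppose that every point of $K$ is within distance $1+5\zeta$ of $Z$, and that every site on $\partial K$ is within distance $5\delta$ of $Z$. Then
\[
Z=\{v+u_v: v\text{ is a site}\}\qquad\text{with } |u_v|=O^*(\sqrt\delta).
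\]
Moreover, the displaced triangles form a triangulation of a polygon $K'$, and each has circumradius at most $1+5\zeta$.
\end{lemma}

\begin{proof}
Let $Z^+=Z\cup(\Lambda\setminus K)$. A point outside $K$ is within distance $1$ of a lattice point outside $K$ or on $\partial K$. So every point of the plane is within distance $1+5\delta$ of $Z^+$. Fix a Delaunay triangulation of $Z^+$. Its triangles have empty circumdisks, and hence circumradius at most $1+5\delta$.

Let $K^+=\{[i,j]:-1\le i\le W+1,\ -1\le j\le b+1\}$, and let $T$ be the number of its lattice triangles. The points of $Z$ have distance at least $3/2-1/6>\sqrt3/2$ from $\partial K^+$. Thus the closed disk whose diameter is a lattice edge on $\partial K^+$ contains no third point of $Z^+$, and all these edges are Delaunay edges. We obtain a triangulation of $K^+$ whose interior vertices are the points of $Z$.

By Euler's formula, this triangulation has $T-2(k-|Z|)$ triangles. Each has area at most $A(1+5\delta)^2$, and their total area is $TA$. As $T\delta$ is small, it follows that $|Z|=k$ and that there are exactly $T$ triangles.

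By Lemma~\ref{lem:rigid}, each of them is within $O^*(\sqrt\delta)$ of a lattice triangle, and so has the centroid of that lattice triangle in its interior. These $T$ lattice triangles are therefore distinct and lie in $K^+$, so every lattice triangle of $K^+$ occurs. Hence there is a point of $Z$ near each site, and there is only one because $|Z|=k$. It also follows that the displaced triangles are Delaunay triangles.

Finally, the circumcenter of a displaced triangle is close to the centroid of a lattice triangle of $K$. It therefore lies in $K$, within distance $1+5\zeta$ of $Z$. Since the circumdisk is empty, its radius is at most $1+5\zeta$.
\end{proof}

\subsection{Schematics of the construction}

Write every displacement in the form $u_v=p_ve_2+q_ve_3$. A lattice triangle $\Delta$ has one edge $(v,v+e_2)$ and one edge $(v',v'+e_3)$. Define
\[
\dv\Delta=(p_{v+e_2}-p_v)+(q_{v'+e_3}-q_{v'}).
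\]
Expanding a determinant in the basis $e_2,e_3$ shows that the displaced triangle has area
\begin{equation}\label{eq:div}
A\,(1+\dv\Delta)+O\bigl(\max\nolimits_v|u_v|^2\bigr).
\end{equation}
The next lemma says that, if areas are preserved, rows in the directions $e_2$ and $e_3$ transport values through one another.

\begin{lemma}\label{lem:transport}
Suppose that $\dv\Delta=O^*(\zeta)$ for all lattice triangles $\Delta$ of $K$, and that $p_{[0,0]}$ and $p_{[0,b]}$ are $O^*(\zeta)$. Then
\[
p_{[i,b]}=p_{[i,0]}+O^*(\zeta)\quad(0\le i\le W),\qquad
q_{[i,b]}=q_{[i+b,0]}+O^*(\zeta)\quad(0\le i\le W-b).
\]
\end{lemma}

\begin{proof}
Label an edge $(v,v+e_2)$ by $p_{v+e_2}-p_v$ and an edge $(v,v+e_3)$ by $q_v-q_{v+e_3}$. The two slanted edges of a triangle $\Delta$ have labels that differ by $\dv\Delta$. So all slanted edges between the horizontal rows $j$ and $j+1$ have the same label $a_j$, up to $O^*(\zeta)$.

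Put $a=\sum_j a_j$. Summing along rows gives $p_{[i,b]}-p_{[i,0]}=a+O^*(\zeta)$ and $q_{[i+b,0]}-q_{[i,b]}=a+O^*(\zeta)$. The first equation with $i=0$ shows that $a=O^*(\zeta)$.
\end{proof}

We identify the integer $i$ of the wire system with the \emph{top site} $[i,b]$, and we regard $p_{[i,b]}/\eps$ as its \emph{input} and $-q_{[i,b]}/\eps$ as its \emph{output}. The sites on the bottom side will only be able to slide horizontally, which means $p+q=0$. The output of top site $i$ then travels down in direction $-e_3$, is reflected, and travels up in direction $e_2$ to become the input of top site $i+b$. All gadgets are built along the top side. The final values return to the initial positions along horizontal rows.

\subsection{Components and gadgets}

Let $K_\delta$ be the parallelogram obtained by moving each side of $K$ outwards by $\delta$. Whenever two consecutive top sites $v$ and $v+e_1$ belong to the same shift or mixer, we attach the rectangular \emph{bump}
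\[
v+\{(x,y):\sqrt3\,\delta\le x\le\sqrt3-\sqrt3\,\delta,\ \ \delta\le y\le 1/6\}.
\]
The union of $K_\delta$ and the bumps is the \emph{body}. It lies within distance $1/6$ of $K$.

The polygon $P$ consists of the body and a number of \emph{needles}. A needle is specified by its \emph{mouth} $m$, which lies on a non-vertical edge of the body, and its \emph{reach} $\rho\in(0,1)$. It is the triangle with base from $m-\omega e$ to $m+\omega e$, where $e\in\{e_1,e_2\}$ is parallel to that edge, and with tip $m\pm(0,\lambda)$. Here $\lambda$ is a multiple of $\omega$ within $\omega$ of $1-\rho$. Needles point up on the top and left sides and down on the bottom and right sides. Up to a small error, a needle demands a center within distance $\rho$ of its mouth. We use needles in two ways; see Figure~\ref{fig:mixer}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.7]
\draw[fill=gray!15] (-0.8,-0.45) -- (-0.8,0.06) -- (0.12,0.06) -- (0.12,0.22) -- (1.61,0.22) -- (1.61,0.06) -- (1.85,0.06) -- (1.85,0.22) -- (3.34,0.22) -- (3.34,0.06) -- (4.26,0.06) -- (4.26,-0.45);
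\foreach \x in {-0.12,1.73,3.58} \draw (\x,0.06)--(\x,1);
\foreach \x in {0.78,0.84,0.90,0.96,2.51,2.57,2.63,2.69} \draw (\x,0.22)--(\x,0.38);
\foreach \x in {0,1.73,3.46} \fill (\x,0) circle (0.022);
\node[below] at (0,0) {$i$};
\node[below] at (1.73,0) {$i+1$};
\node[below] at (3.46,0) {$i+2$};
\end{tikzpicture}
\caption{The boundary at a mixer, not to scale. The long needles are pins. The short needles on each bump form a link.}\label{fig:mixer}
\end{figure}

\subparagraph{Pins.}
Let $v$ be a site on $\partial K$ and $\nu$ a unit vector. The \emph{pin at $v$ in direction $\nu$} is the needle with mouth $v+\sigma\nu\in\partial K_\delta$ and reach $\sigma$. We use it with $\nu$ an outer normal of a side containing $v$, where $\sigma=\delta$. At top sites we also use $\nu_\pm=(\pm\sqrt3/2,1/2)$, where $\sigma=2\delta$. Note that
\begin{equation}\label{eq:normals}
\ip{u_v}{\nu_+}=\tfrac32p_v,\qquad \ip{u_v}{\nu_-}=\tfrac32q_v,\qquad \ip{u_v}{(0,1)}=\tfrac32(p_v+q_v).
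\end{equation}
A pin acts like the constraint $\ip{u_v}{\nu}\ge0$, since
\begin{equation}\label{eq:pin}
|u_v-\sigma\nu|\ge\sigma-\ip{u_v}\nu,\qquad\text{and}\qquad
|u_v-\sigma\nu|\le\sigma+\frac{|u_v|^2}{2\sigma}\quad\text{if }\ip{u_v}\nu=0 .
\end{equation}
A \emph{loose pin} at a top site $v$ has mouth $v+(0,\delta)$ and reach $2\delta$. Its only purpose is to keep a center near $v$.

\subparagraph{Links.}
A link joins the top sites $v$ and $v'=v+e_1$ at the ends of a bump. It has two weights $\mu,\mu'\in\{1,2\}$ and a nonempty set $D\subseteq D^*$. Let $a_\pm=(\pm\sqrt3/2,1/6)$ and $\rho_0=|a_\pm|=\sqrt7/3<0.9$. The \emph{readings} of the link are
\[
X=\mu\ip{u_v}{a_+}=\mu\,(p_v-q_v/2),\qquad Y=\mu'\ip{u_{v'}}{a_-}=\mu'(q_{v'}-p_{v'}/2).
\]
Let $d_1<\dots<d_h$ be the elements of $\eps D$, and put $d_0=-20\delta$ and $d_{h+1}=20\delta$. For $j=0,\dots,h$, put $\alpha_j=d_{j+1}/\mu$ and $\alpha'_j=-d_j/\mu'$. The link consists of the needles with mouths and reaches
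\[
m_j=v+a_++\frac{\alpha_j-\alpha'_j}{3}\,e_1,\qquad r_j=\rho_0-\frac{\alpha_j+\alpha'_j}{2\rho_0}.
\]
The mouths lie on top of the bump, within $O(\delta)$ of its midpoint. Consecutive mouths are at least $\eps/2$ apart.

\begin{lemma}\label{lem:link}
Suppose that $|u_v|,|u_{v'}|\le5\delta$.
\begin{enumerate}
\item[(a)] If $X=\eps d$ and $Y=-\eps d$ for some $d\in D$, then each $m_j$ is within distance $r_j+O(\omega)$ of $v+u_v$ or of $v'+u_{v'}$.
\item[(b)] If each $m_j$ is within distance $r_j+5\zeta$ of $v+u_v$ or of $v'+u_{v'}$, then there is $d\in D$ with $X\ge\eps d-O(\zeta)$ and $Y\ge-\eps d-O(\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v+a_+=v'+a_-$ and $\ip{e_1}{a_\pm}=\pm3/2$. Expanding the norm around $a_\pm$, with error $O(\delta^2)=O(\omega)$, gives
\[
|m_j-v-u_v|-r_j=\frac{d_{j+1}-X}{\mu\rho_0}+O(\omega),\qquad
|m_j-v'-u_{v'}|-r_j=\frac{-d_j-Y}{\mu'\rho_0}+O(\omega).
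\]
For (a), let $\eps d=d_\ell$. Then $X\ge d_{j+1}$ for $j<\ell$, and $Y\ge-d_j$ for $j\ge\ell$.

For (b), there is a constant $C$ such that, for each $j\in\{0,\dots,h\}$,
\[
X\ge d_{j+1}-C\zeta\qquad\text{or}\qquad Y\ge-d_j-C\zeta .
\]
Also $|X|,|Y|\le10\delta$. Let $j\in\{0,\dots,h+1\}$ be the largest index with $X\ge d_j-C\zeta$. It exists and is at most $h$, by the bound on $X$. The alternative for this $j$ yields $Y\ge-d_j-C\zeta$, and the bound on $Y$ excludes $j=0$. Take $d=d_j/\eps$.
\end{proof}

\subparagraph{Gadgets.}
We now place the needles.
\begin{itemize}
\item A shift on $i,i+1$ with set $D$ gets a pin in direction $\nu_-$ at $i$ and a pin in direction $\nu_+$ at $i+1$. The two sites are joined by a link with weights $(1,1)$ and set $D$.
\item A mixer on $i,i+1,i+2$ gets a pin in direction $\nu_-$ at $i$, a loose pin at $i+1$, and a pin in direction $\nu_+$ at $i+2$. Its left link has weights $(1,2)$ and its right link has weights $(2,1)$. Both have the set $D^*$.
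\item Every other site on $\partial K$ gets a pin in the outer normal direction of each side containing it. This includes the mirrors. Each corner of $K$ gets two pins.
\end{itemize}
The needles are disjoint, as $\omega$ is much smaller than $\eps$ and $\delta$. They are vertical and point away from the body, so $P$ is a monotone simple polygon. Its number of vertices is polynomial in $n$.

The weights are chosen for the sake of one identity. We have
\[
p+q=(p-q/2)+\tfrac32q=(q-p/2)+\tfrac32p=2(p-q/2)+2(q-p/2).
\]
Consider a shift or mixer with first site $v_1$ and last site $v_2$. Apply the three expressions to its first, last and middle site, respectively. With~\eqref{eq:normals} we get
\begin{equation}\label{eq:flux}
\sum_{v\text{ in the gadget}}\ip{u_v}{(0,1)}=\frac32\Bigl(\ip{u_{v_1}}{\nu_-}+\ip{u_{v_2}}{\nu_+}+\sum_{\text{links of the gadget}}(X+Y)\Bigr).
\end{equation}
The needles keep every term on the right essentially nonnegative. So a gadget cannot gain slack by reducing the area that the boundary centers enclose.

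\subsection{Verification}

\begin{lemma}\label{lem:complete}
If the wire system has a closed solution with values in $D^*$, then $\rad_k(P)\le1+\zeta$.
\end{lemma}

\begin{proof}
Extend the solution $w$ by $0$ to all integers that are not wire positions. Then $w(0)=w(b)=w(W)=0$. Since the solution is closed, $w(W+j)=w(j)$ for $0\le j\le b$. Place a center at $v+u_v$ for each site $v$, where
\[
u_{[i,j]}=\eps\bigl(-w(j)\,e_1+w(i)\,e_2-w(i+j)\,e_3\bigr).
\]
Each of the three terms slides the rows of one lattice direction along themselves. As $|u_v|=O^*(\eps)<\delta$, all centers lie in $K_\delta$.

\emph{The body is covered.} Consider a lattice triangle of $K$ with centroid $o$ and vertices $v_\ell=o+n_\ell$ for $\ell=1,2,3$. The $n_\ell$ are unit vectors with sum $0$. We claim that $\sum_\ell\ip{u_{v_\ell}}{n_\ell}=0$. Indeed, each term of $u$ is parallel to one side of the triangle. It takes the same value at the two ends of that side, whose vectors $n_\ell$ have opposite components along the side, and it is orthogonal to the third $n_\ell$.

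Hence there is a vector $z$, of length $O^*(\eps)$, with $\ip z{n_\ell}=\ip{u_{v_\ell}}{n_\ell}$ for all $\ell$. The point $o'=o+z$ has distance $1+O^*(\eps^2)$ from the three displaced vertices. For any point $x$ of the displaced triangle, some vertex $y$ satisfies $\ip{y-x}{x-o'}\ge0$, and then $|y-x|\le|y-o'|$. As $K_\delta$ is convex, the triangle is covered by geodesic disks of radius $1+O^*(\eps^2)$.

The piecewise affine map defined by $u$ moves every point by less than $\delta$. So the displaced triangles contain all points of $K$ at distance more than $\delta$ from $\partial K$. The other points of $K_\delta$ are within distance $\sqrt3/2+O(\delta)<1$ of a center. A point of a bump is reached from the center at the nearer end of the bump, via a lower corner of the bump, by a path of length at most $\rho_0+O(\delta)<1$.

\emph{The boundary constraints hold.} On the bottom side we have $p+q=0$. On the left and right sides we have $u_{[0,j]}=u_{[W,j]}=-\eps w(j)e_2$. So on these three sides the displacement is parallel to the side, and it vanishes at the corners. At top site $i$ we have
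\[
p=\eps w(i),\qquad q=-\eps w(i+b).
\]
If $i$ is a mirror, then $w(i)=w(i+b)$. If $i$ belongs to no gadget, both values are $0$. In both cases $p+q=0$. If $i$ is the first site of a shift or mixer, then no wire is sent to $i+b$, so $q=0$. If $i$ is the last site, then no wire is at $i$, so $p=0$. Thus $\ip{u_v}\nu=0$ for every pin with a direction $\nu$.

The link of a shift on $i,i+1$ has readings $X=-Y=\eps w(i)$. For a mixer with incoming values $x$ and $y$, the middle site has $p=\eps y$ and $q=\eps(y-x)/2$. The left link then has $X=-Y=\eps x$, and the right link has $X=-Y=\eps(x+3y)/2$. These values, divided by $\eps$, belong to the sets of the links.

\emph{The needles are covered.} Use~\eqref{eq:pin} with $\eps^2/\delta=\omega$, and Lemma~\ref{lem:link}(a). They show that every needle, of reach $\rho$ say, has a center within distance $\rho+O^*(\omega)$ of its mouth. For loose pins this is immediate.

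The segment from that center to the mouth lies in $P$. For pins, this holds because $K_\delta$ is convex. For links, the segment has slope close to $\pm1/(3\sqrt3)$. It leaves $K_\delta$ at horizontal distance about $3\sqrt3\,\delta$ from the site, and hence through the base of the bump. From the mouth, every point of the needle is within distance $1-\rho+O(\omega)$. Since $O^*(\omega)\le\zeta$, the radius $1+\zeta$ suffices.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\rad_k(P)\le1+4\zeta$, then the wire system has a solution.
\end{lemma}

\begin{proof}
Take a covering by $k$ geodesic disks of radius $1+4\zeta$. Replace each center that lies in a needle by the mouth of that needle, and call the resulting set $Z$. A path can enter or leave a needle only through its base, which has length $O(\omega)$. Hence every point of $K$ is within distance $1+5\zeta$ of $Z$. Considering the center that covers the tip of a needle, we also see that
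\begin{equation}\label{eq:needle}
\text{every needle of reach $\rho$ has a point of $Z$ within distance $\rho+5\zeta$ of its mouth.}
\end{equation}

\emph{Locating the centers.} Every site on $\partial K$ has a pin, so it is within distance $5\delta$ of $Z$. By Lemma~\ref{lem:reference}, $Z$ consists of one point $v+u_v$ near each site $v$, and $|u_v|\le5\delta$ on $\partial K$.

For a pin at $v$, the point in~\eqref{eq:needle} must be $v+u_v$. For a needle of a link, it must belong to one of the two linked sites, since all other sites are at distance more than $3/2$ from the mouth. By~\eqref{eq:pin} and Lemma~\ref{lem:link}(b), we can choose an element $d$ from the set of each link such that all the quantities
\[
\ip{u_v}{\nu}\ \text{ for pins with a direction $\nu$},\qquad X-\eps d\ \text{ and }\ Y+\eps d\ \text{ for links}
\]
are at least $-O(\zeta)$. We call these quantities \emph{slacks}.

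\emph{All slacks are small.} The vertices of the polygon $K'$ of Lemma~\ref{lem:reference} are the displaced boundary sites. The shoelace formula gives
\[
\area K'=\area K+\sqrt3\,F+O(k\delta^2),\qquad F=\sum_{\text{sides }S}\ \sum_{\text{sites }v\in S}\kappa_v\ip{u_v}{\nu_S},
\]
where $\nu_S$ is the outer unit normal of $S$, and $\kappa_v$ is $1/2$ at the corners and $1$ elsewhere. By~\eqref{eq:flux}, $F$ is a linear combination of all the slacks, with coefficients in $\{1/2,1,3/2\}$.

On the other hand, each displaced triangle has area at most $A(1+5\zeta)^2$. So $\area K'\le\area K+O^*(\zeta)$, and hence $F\le O^*(\zeta)$. There are $O(k)$ slacks, each at least $-O(\zeta)$. Therefore every slack is $O^*(\zeta)$ in absolute value, and $\area K'=\area K+O^*(\zeta)$.

\emph{Values are transported.} Now Lemma~\ref{lem:rigid} applies to $K'$ with $\eta=\zeta$, since the boundary vertices are displaced by at most $5\delta\le\sqrt\zeta$. It shows that $|u_v|=O^*(\sqrt\zeta)$ for all sites and that all displaced triangles have area $A+O^*(\zeta)$. By~\eqref{eq:div}, $\dv\Delta=O^*(\zeta)$ for every $\Delta$.

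The two slacks at a corner show that its displacement is $O^*(\zeta)$, so Lemma~\ref{lem:transport} applies. The slacks on the bottom side give $p+q=O^*(\zeta)$ there. Write $\approx$ for equality up to $O^*(\zeta/\eps)=O^*(t)$, and write $\operatorname{in}(i)$ and $\operatorname{out}(i)$ for the input and output of top site $i$. We have shown that
\[
\operatorname{out}(i)\approx\operatorname{in}(i+b)\qquad(0\le i\le W-b).
\]

\emph{The rules hold.} At a mirror $i$, the slack of the pin gives $\operatorname{out}(i)\approx\operatorname{in}(i)$. At the first site of a shift or mixer we have $q/\eps\approx0$, and at the last site we have $p/\eps\approx0$. So a shift on $i,i+1$ whose link has the chosen element $d$ satisfies
\[
\operatorname{in}(i)\approx d\approx\operatorname{out}(i+1).
\]
For a mixer on $i,i+1,i+2$, let $d$ and $d'$ be the chosen elements of its left and right link. At its middle site, $(2q-p)/\eps\approx-d$ and $(2p-q)/\eps\approx d'$. Therefore
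\[
\operatorname{in}(i)\approx d,\qquad \operatorname{in}(i+1)\approx\frac{2d'-d}3,\qquad \operatorname{out}(i+1)\approx\frac{2d-d'}3,\qquad \operatorname{out}(i+2)\approx d' .
\]
These four numbers satisfy the rule of the mixer exactly.

Give each non-final wire position $i$ the value $\operatorname{in}(i)$, and each final position $i$ the value $\operatorname{out}(i-b)$. The values at shifts and mixers are within $O^*(t)$ of multiples of $1/3$. Round $0$ consists of shifts, and each mirror adds an error of only $O^*(t)$, so the same holds for all values. Rounding to the nearest multiple of $1/3$ gives an exact solution.
\end{proof}

It remains to make the coordinates rational.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:approx}]
By Proposition~\ref{prop:wires} and Lemmas~\ref{lem:complete} and~\ref{lem:sound}, we have $\rad_k(P)\le1+\zeta$ if $H$ has a multicolored clique, and $\rad_k(P)>1+4\zeta$ otherwise.

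Every vertex of $P$ has the form $(\sqrt3\,x,y)$, where $x$ and $y$ are integer multiples of $\omega/C$ for a fixed integer $C$. Stretch $P$ horizontally by a factor $\theta$ with $|\theta-1|\le\omega$ and $\theta\sqrt3\in\omega\mathbb Z$. This changes the length of every path by a factor between $1-\omega$ and $1+\omega$. The result is a monotone polygon $Q$ with $\rad_k(Q)\le1+2\zeta$ in the first case and $\rad_k(Q)>1+3\zeta$ in the second.

The polygon $Q$ can be computed in polynomial time. After scaling by $C/\omega^2$, its coordinates and the threshold $r=1+2\zeta$ are integers bounded by a polynomial in $n$. Since $k=O(g^3)$, all claims of the theorem follow from the corresponding facts about \MCC. An approximation within a factor $1+\zeta/2$ distinguishes the two cases, and $1/\zeta$ is polynomial in $n$. This proves the corollary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pieces}]
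Scale $Q$ so that the threshold radius is $1$. If $k$ pieces of unit geodesic radius cover $Q$, then $\rad_k(Q)\le1$. Conversely, given a covering by $k$ geodesic unit disks, assign each point to its geodesically nearest center, breaking ties in favor of the smallest index. If a point is assigned to a center, then so is the whole shortest path between them. We obtain a partition into at most $k$ pieces of unit geodesic radius.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that \GKC\ remains hard when the polygon has no holes. The overall plan comes from~\cite{AS,Source}: tie the objects to a fixed pattern by counting, let rows carry values across each other, and put the logic on the boundary. Two steps needed different tools. For squares, every single object can be matched to a reference center by a local count. Our count is global, and it is only as strong as the lower bound on the area enclosed by the boundary centers. This is why the gadgets must satisfy~\eqref{eq:flux}. Also, configurations of squares can be rounded to a grid, whereas rows of disks are independent only to first order, so we separate the values from the errors by a hierarchy of scales.

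In return, a row can carry polynomially many different values. This allows wires to cross by the algebraic identity~\eqref{eq:swap}, so no planar source problem is needed, and it is what gives W[1]-hardness.

Several questions remain. We do not claim that the problem lies in NP, and it would be interesting to know whether it is $\exists\mathbb R$-hard. Our gap is inverse polynomial, so it does not exclude a polynomial-time approximation of the radius within any fixed factor larger than $1$. Finally, the needles are essential to our proof, which leaves open the complexity of covering a convex polygon with $k$ congruent disks.

\end{document}
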